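\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,latexsym}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of the lower bound on the density\\ of maximal 1-planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A 1-plane graph is a graph drawn with at most one crossing on every edge.
Bar\'at and T\'oth proved that maximal 1-plane graphs, and hence maximal
1-planar graphs, have at least $\frac{20}{9}n-\frac{10}{3}$ edges.
Huang et al.\ refined their method and reached the optimal bound
$\frac{7}{3}n-3$.

We give a short proof of the first bound, already with the optimal coefficient
$\frac73$, by cutting the drawing into pieces and applying Euler's formula to
each piece. A closer look at the same count gives the second bound.
\end{abstract}

\section{Introduction}

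A {\em drawing} of a simple graph assigns distinct points of the plane to the
vertices, and to each edge a simple arc that joins its endpoints and avoids
the other vertices. As in \cite{BT18,HOZD25}, two edges meet only at a common
endpoint or at a proper crossing, and adjacent edges never cross.
A {\em 1-plane graph} is a graph with a drawing in which no edge has more than
one crossing, and a graph that admits such a drawing is {\em 1-planar}.
A 1-plane graph is {\em maximal} if no new edge can be inserted into its drawing
under these rules. A 1-planar graph is {\em maximal} if every new edge destroys
its 1-planarity.

All maximal planar graphs on $n\ge 3$ vertices have $3n-6$ edges.
Brandenburg et al.\ \cite{BEG13} discovered that maximal 1-plane graphs can be
much sparser. They constructed examples with $\frac73n-3$ edges, and gave the
lower bound $2.1n-O(1)$. This bound has been improved twice.

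\begin{theorem}\label{known}
Let $G$ be a maximal $1$-planar or $1$-plane graph with $n$ vertices.

\noindent {\rm (i) (Bar\'at and T\'oth \cite{BT18})}
If $n\ge 4$, then $G$ has at least $\frac{20}{9}n-\frac{10}{3}$ edges.

\noindent {\rm (ii) (Huang, Ouyang, Zhang and Dong \cite{HOZD25})}
If $n\ge 5$, then $G$ has at least $\frac{7}{3}n-3$ edges.
\end{theorem}

Both proofs remove the vertices of degree two, deal separately with the edges
that lie in no $K_4$, and then rebuild the graph from its $K_4$ subgraphs,
checking an inequality for every kind of step. The argument in this note needs
none of these stages. It gives the following.

\begin{theorem}\label{main}
Every maximal $1$-planar or $1$-plane graph with $n\ge 4$ vertices has at least
$\frac73n-\frac{11}{3}$ edges.
\end{theorem}

This exceeds the bound of Theorem~\ref{known}(i) by $\frac{n-3}{9}$, so it
implies that bound for every $n\ge4$. In Section~\ref{constant}, which is not
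needed for Theorem~\ref{main}, we also recover Theorem~\ref{known}(ii).

\section{Preliminaries}

We enclose every crossing in a quadrilateral, triangulate the rest, and split
the result along parallel edges. These operations are known in graph drawing.
Alam et al.\ \cite{ABK13} enclose crossings in this way, and Didimo et al.\
\cite{DLMM16} use versions of all three. Biedl and Wittnebel \cite{BW23} also
triangulate maximal drawings with the help of parallel edges.
The way maximality enters Lemma~\ref{two} is familiar from
\cite{BT18,OHZD25}, and our count of the four sides of each quadrilateral
extends the count of vertices of degree two in \cite{BT18}.
We do not rely on any result of these papers.

Any 1-planar drawing of a maximal 1-planar graph is a maximal 1-plane graph.
So from now on, $G$ is a maximal 1-plane graph with $n\ge4$ vertices, which we
regard as drawn on the sphere.

A {\em tiling} is a connected multigraph, drawn on the sphere without
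crossings, in which every face is bounded by a cycle of length three or four.
We call the faces {\em triangles} and {\em quadrilaterals}.
Let $n(T)$, $t(T)$ and $q(T)$ be the numbers of vertices, triangles and
quadrilaterals of a tiling $T$. Euler's formula and $2|E(T)|=3t(T)+4q(T)$ give
\begin{equation}\label{euler}
t(T)+2q(T)=2n(T)-4,\qquad |E(T)|=3n(T)-6-q(T).
\end{equation}
In particular, $t(T)$ is even. Let $m(T)$ be the number of pairs of vertices
that lie on a common face of $T$.

An {\em auxiliary arc} is an arc that joins two distinct vertices of $G$ and is
otherwise disjoint from the drawing. By maximality, its endpoints are adjacent
in $G$.

\begin{lemma}\label{tiling}
The uncrossed edges of $G$, together with suitable auxiliary arcs, form a tiling
$M$ on the vertex set of $G$ with the following property.
The interior of each triangle is disjoint from $G$, and each quadrilateral
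contains exactly two edges of $G$, its crossing diagonals.
\end{lemma}

\noindent {\bf Proof.}
Start with all vertices and all uncrossed edges. Whenever $ac$ and $bd$ cross at
a point $x$, add four auxiliary arcs that closely follow $axb$, $bxc$, $cxd$ and
$dxa$. They bound a quadrilateral that contains only $ac$ and $bd$.
The interiors of all other faces are disjoint from $G$; call these faces
{\em empty}. Add auxiliary arcs in empty faces until the multigraph is connected.

Suppose that an empty face has a boundary walk $v_1v_2v_3v_4\ldots$ of length at
least four. Inside the face, join the first corner to the third and the second
to the fourth by two curves that cross once. There are no loops, so
$v_1\ne v_2$. If $v_1=v_3$ and $v_2=v_4$, we obtain two closed curves whose only
common point is a crossing, which is impossible. Hence one of the curves is an
auxiliary arc. Adding it cuts off a triangle and shortens the face.
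Repeat this until every empty face has length two or three.

A face of length two is bounded by two parallel edges. Since $G$ is simple, one
of them is auxiliary. Delete it, so that the other edge takes its place on the
neighboring face. When no face of length two is left, we have $M$. $\Box$

\medskip

Any two vertices on a common face of $M$ are adjacent in $G$. Thus
\begin{equation}\label{edges}
|E(G)|\ge m(M).
\end{equation}
We use maximality just once more.

\begin{lemma}\label{two}
An edge of $M$ that lies between two triangles is not parallel to any other edge
of $M$.
\end{lemma}

\noindent {\bf Proof.}
Let $e=uv$ lie between the triangles $uva$ and $uvb$, and suppose that $e'$ is
parallel to $e$. The closed curve $e\cup e'$ separates $a$ from $b$, and no edge
of $G$ crosses it. So $a$ and $b$ are distinct and nonadjacent in $G$.
But we can draw $ab$ through the two triangles, crossing only $e$, which is
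either an auxiliary arc or an uncrossed edge of $G$. This contradicts
maximality. $\Box$

\section{Cutting along parallel edges -- Proof of Theorem~\ref{main}}

Suppose that two edges $e$ and $e'$ of a tiling $T$ both join $u$ and $v$.
Cut the sphere along $e\cup e'$, and close each of the two discs into a sphere
by gluing $e$ to $e'$. We get two tilings $T'$ and $T''$, and each face of $T$
becomes a face of exactly one of them. Their only common vertices are $u$ and
$v$, and these are adjacent in both. Therefore,
$$n(T)=n(T')+n(T'')-2,\qquad m(T)=m(T')+m(T'')-1.$$

Start with $M$ and cut as long as possible. The process stops, since $T'$ and
$T''$ have fewer faces than $T$. It ends with tilings $P_1,\dots,P_k$ without
parallel edges, which we call the {\em pieces}.
Write $n_i,m_i,t_i,q_i$ for $n(P_i),m(P_i),t(P_i),q(P_i)$. Then
\begin{equation}\label{add}
n-2=\sum_{i=1}^k(n_i-2),\qquad m(M)-1=\sum_{i=1}^k(m_i-1).
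\end{equation}

\begin{lemma}\label{dense}
Every piece satisfies $m_i\ge 3n_i-6$. If it has no triangle, then
$m_i\ge 3n_i-6+q_i\ge 3n_i-5$.
\end{lemma}

\noindent {\bf Proof.}
By (\ref{euler}), the edges of $P_i$ give $3n_i-6-q_i$ distinct pairs of
vertices. The $2q_i$ diagonals of its quadrilaterals are distinct from each
other as pairs, because they are distinct edges of the simple graph $G$.
The two diagonals of a quadrilateral cannot both be edges of $P_i$, since these
edges would have to cross outside the quadrilateral. So the diagonals give at
least $q_i$ further pairs. If there is no triangle, then all faces have even
length and $P_i$ is bipartite. In this case no diagonal is an edge of $P_i$, and
we get $2q_i$ further pairs. $\Box$

\begin{lemma}\label{few}
At most $\frac23(n-2)$ pieces have a triangle.
\end{lemma}

\noindent {\bf Proof.}
Look at the triangles of $P_i$ in their original position in $M$. Let $s_i$ be
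the number of their sides that border a quadrilateral of $M$, and give $P_i$ the
weight $w_i=t_i+s_i/2$. A quadrilateral has four sides, so by (\ref{euler}),
\begin{equation}\label{weight}
\sum_{i=1}^k w_i\le t(M)+2q(M)=2(n-2).
\end{equation}
It is enough to show that $w_i\ge3$ whenever $t_i>0$. Since $t_i$ is even, only
the case $t_i=2$ needs an argument. By Lemma~\ref{two}, an edge between two
triangles of $M$ is never cut, so these triangles end up in the same piece.
Hence, in $M$, each side of the two triangles of $P_i$ is either common to them
or borders a quadrilateral. If all three sides were common, the two triangles
would cover the sphere and we would have $n=3$. So each of them borders a
quadrilateral. Thus $s_i\ge2$ and $w_i\ge3$. $\Box$

\subsection{Proof of Theorem~\ref{main}}

By Lemma~\ref{dense}, we have $m_i-1\ge 3(n_i-2)-1$ if $P_i$ has a triangle, and
$m_i-1\ge3(n_i-2)$ otherwise. Now (\ref{edges}), (\ref{add}) and Lemma~\ref{few}
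give
$$|E(G)|-1\ \ge\ 3(n-2)-\frac23(n-2)\ =\ \frac73(n-2).$$
That is, $|E(G)|\ge\frac73n-\frac{11}{3}\ge\frac{20}{9}n-\frac{10}{3}$. $\Box$

\subsection{The additive constant}\label{constant}

We finish by deducing Theorem~\ref{known}(ii). Let $n\ge5$.
By Lemma~\ref{two}, every edge of $M$ that has a parallel edge is a side of a
quadrilateral. So if $q(M)\le1$, then $M$ has no parallel edges, and
Lemma~\ref{dense} gives $|E(G)|\ge3n-6\ge\frac73n-3$.

Assume that $q(M)\ge2$. Put $y_i=m_i-(3n_i-6)$ and $d_i=w_i+3y_i-3$.
We have seen that $y_i\ge0$, and that $y_i\ge1$ or $w_i\ge3$. Hence $d_i\ge0$.
By (\ref{edges}), (\ref{add}) and (\ref{weight}),
$$3|E(G)|-7n+11\ \ge\ 2(n-2)+\sum_{i=1}^k(3y_i-3)\ \ge\ \sum_{i=1}^k d_i .$$
We need the last sum to be at least $2$. As $\sum q_i\ge2$, it suffices to check
that $d_i\ge\min(2,q_i)$ for every piece with $q_i\ge1$.

Case 1: $t_i=0$. A tiling has at least two faces, so $y_i\ge q_i\ge2$ by
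Lemma~\ref{dense}. Thus $d_i\ge3$.

Case 2: $t_i\ge4$. The triangles of $P_i$ are not all the faces of $M$, so one of
them borders some other face of $M$. By Lemma~\ref{two}, that face is a
quadrilateral, and $s_i>0$. The remaining $3t_i-s_i$ sides of these triangles are
matched in pairs, so $s_i$ is even. Thus $w_i\ge5$ and $d_i\ge2$.

Case 3: $t_i=2$. If the two triangles have no common edge in $M$, then $s_i=6$
and $d_i\ge2$. They cannot have two common edges: as $P_i$ has no parallel
edges, they would share all three edges in $P_i$, leaving no room for a
quadrilateral. So suppose that they have exactly one, in which case $w_i=4$.
Deleting this edge from $P_i$ leaves a bipartite graph with $3n_i-7-q_i$ edges,
none of which is among the $2q_i$ diagonals. Thus $y_i\ge q_i-1$ and
$d_i\ge3q_i-2\ge q_i$. $\Box$

\medskip

\noindent {\bf Remark.}
For maximal 1-plane graphs nothing more can be gained, since
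$\lceil\frac73n\rceil-3$ edges are attained for every $n\ge5$ \cite{HOZD25}.
For maximal 1-planar graphs, the construction in \cite{BEG13} has
$\frac{45}{17}n+O(1)$ edges. A better lower bound for them would have to use
more than the maximality of one arbitrary drawing.

\end{document}
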